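\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\G}{\mathbb G}
\newcommand{\OO}{\mathcal O}\newcommand{\PP}{\mathcal P}\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}\newcommand{\DD}{\mathcal D}\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}\newcommand{\pg}{\mathfrak p}
\newcommand{\de}{\delta}\newcommand{\la}{\lambda}\newcommand{\eps}{\epsilon}
\newcommand{\Ga}{\Gamma}\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\id}{id}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newtheorem{thm}{Theorem}[section]
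\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{The obstruction to the Weil representation for abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In this paper we determine how much of the symplectic group of an abelian scheme $A/S$ acts on the derived category $D^b(A)$. Let $\SL_2(A)$ be the group of symplectic automorphisms of $\hat A\times_SA$. Let $\wt\SL_2(A)$ be the corresponding group of automorphisms of the Heisenberg groupoid, that is, of the category formed by the translations of $A$ and the twists by line bundles of degree zero. For normal $S$, Polishchuk \cite{P} attached to an element $g$ defined by symmetric line bundles a class $\de(g)\in\Br(S)$, which vanishes exactly when $g$ is induced by an autoequivalence of $D^b(A)$. He proved that $\de$ vanishes on the subgroup $\widehat\Ga_0(A)$ where the lower left entry of $g$ is divisible by $2$. This gives his main theorem (\cite{P}, Theorem 4.9): a central extension of $\widehat\Ga_0(A)$ by $\Z\times\Pic(S)$ acts faithfully on $D^b(A)$. In the remark preceding that theorem he leaves open whether $\de$ is always trivial.

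We compute $\de$ on the whole of $\wt\SL_2(A)$, for a polarizable abelian scheme over any connected noetherian base. The lower left entry of $g$ singles out a direct summand $P_g$ of the $2$-divisible group of $\hat A$, namely a maximal one on which this entry is a split embedding. We show that $\de(g)$ is the Brauer class of an explicit finite Heisenberg group attached to $P_g$ (Theorem \ref{formula}). This identifies the largest subgroup $\WW(A)\subset\wt\SL_2(A)$ for which the Weil representation exists. If $A$ has relative dimension $n$, then
$$\wt\SL_2(A)/\WW(A)\simeq(\Z/2\Z)^m,\qquad m\le\max(0,\lfloor n/2\rfloor-1)$$
(Theorem \ref{main}), and this bound is attained for every $n$ (Theorem \ref{sharp}). Thus the entire group acts when $n\le3$, while Polishchuk's question has a negative answer in each dimension $n\ge4$. Over local and global fields the entire group acts in all dimensions.

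The same computation applies to two different abelian varieties. Over an algebraically closed field, $A$ and $B$ are derived equivalent if and only if there is a symplectic isomorphism $\hat A\times A\simeq\hat B\times B$. Sufficiency is due to Polishchuk \cite{P1}, and necessity, over any field, to Orlov \cite{O}. For abelian schemes, necessity is proved in \cite{LST}, along with a converse under an additional hypothesis. Recently Lane \cite{L} showed that over an arbitrary field a symplectic isomorphism gives a twisted equivalence between torsors, and deduced the criterion for finite fields. He also exhibited a symplectic automorphism not induced by any equivalence, and pointed out that this does not decide whether the criterion holds over all fields. We give a necessary and sufficient condition over an arbitrary field (Theorem \ref{torelli}). It implies that the Orlov--Polishchuk criterion is true over local and global fields, and over every field in dimension at most $3$. In each dimension $n\ge4$ the criterion fails over a suitable function field (Theorem \ref{counter}).

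The construction of intertwining functors and the vanishing theorem for Heisenberg groups of odd order are taken from \cite{P}. Our description of theta groups through torsion points goes back to Mumford \cite{M2}. The reduction of matrices in section 3 is of the kind used for unitary groups over semilocal rings (cf. \cite{B}). The vanishing over local fields rests on a lemma of Poonen and Stoll \cite{PS}. The examples were suggested by the reciprocity law for the metaplectic group \cite{W} and by Deligne's use of it in \cite{D}. The relation which detects them is modelled on the Dennis--Stein symbols \cite{DS}.

Section 1 recalls the definition of $\de$. In section 2 we attach Heisenberg groups to $2$-divisible groups, and in section 3 we use them to compute $\de$. The main theorem is proved in section 4. Section 5 contains the examples, and section 6 the applications to derived equivalences.

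Throughout, $S$ is connected and noetherian, and products are taken over $S$. All abelian schemes are assumed to admit a polarization. This is automatic for normal $S$ (\cite{R}, XI.1.4); non-polarizable abelian schemes are not treated here. Line bundles on abelian schemes are rigidified, $\PP$ is the Poincar\'e bundle, and $\La(L)_{x,y}=L_{x+y}\ot L_x^{-1}\ot L_y^{-1}$. For $\beta:C\to\hat C$ we put $L_\beta=(\beta,\id)^*\PP$. This is a symmetric line bundle with $\phi_{L_\beta}=\beta+\hat\beta$. References to \cite{P} follow the numbering of the arXiv version.

\section{Intertwining functors}

A {\it finite Heisenberg group} is a central extension $G$ by $\G_m$ of a finite flat commutative group scheme $K$, of order $d^2$, whose commutator pairing is perfect. A {\it Schr\"odinger representation} is a representation of $G$ of weight $1$ in a vector bundle of rank $d$. Such representations exist fppf locally and form a $\G_m$-gerb, with class $e(G)\in\Br(S)$. We use the following results (\cite{P}, Propositions 2.1, 2.2 and Theorem 2.3).
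\begin{itemize}
\item[(H1)] $e(G)=0$ if and only if a Schr\"odinger representation exists over $S$. Also $d\cdot e(G)=0$.
\item[(H2)] $e(G_1\times_{\G_m}G_2)=e(G_1)+e(G_2)$ and $e(G^{-1})=-e(G)$. If a flat subgroup $I\subset K$ lifts to $G$, then the induced extension of $I^\perp/I$ has the same class as $G$. In particular $e(G)=0$ if such an $I$ has order $d$.
\item[(H3)] If $d$ is odd and $G$ is symmetric (that is, $G\simeq[-1]^*G$), then $e(G)=0$.
\end{itemize}

Put $X_A=\hat A\times A$. An isomorphism $g:X_A\to X_B$ is {\it symplectic} if
$$g=\mat abcd,\qquad g^{-1}=\mat{\hat d}{-\hat b}{-\hat c}{\hat a}.$$
Here $a:\hat A\to\hat B$ and $c:\hat A\to B$. Thus $\hat ac$ and $\hat db$ are symmetric, and
\begin{equation}\label{rel}
\hat da-\hat bc=1,\qquad a\hat d-b\hat c=1.
\end{equation}
For symmetric $s:B\to\hat B$ and $t:\hat B\to B$ we have the symplectic isomorphisms
$$u_+(s)=\mat1s01,\quad u_-(t)=\mat10t1,\quad \varphi=\mat0{-1}10,$$
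the first two from $X_B$ to itself and the last from $X_B$ to $X_{\hat B}$. The next lemma is well known (cf. \cite{L}).

\begin{lem}\label{transv}
If $t$ is a polarization of $\hat B$, then $c+mta$ is an isogeny for all but finitely many integers $m$.
\end{lem}

\begin{proof}
We may work on a geometric fibre and up to isogeny. We have
$$(\hat c-m\hat at)\,t^{-1}(c+mta)=\hat ct^{-1}c-m^2\hat ata.$$
The degree of $\hat ct^{-1}c-x\hat ata$ is a polynomial in $x$. It is non-zero at $x=-1$, because $(a,c)$ is an embedding and so $\hat ct^{-1}c+\hat ata$ is a polarization.
\end{proof}

A point $z$ of $X_A$ acts on $D^b(A)$ by a functor $T_z$, a translation followed by a twist. One has $T_zT_{z'}\simeq\BB_{z,z'}\ot T_{z+z'}$ with $\BB=p_{14}^*\PP$. A {\it lifting} of $g$ is a line bundle $N$ on $X_A$ such that
$$\La(N)\simeq(g\times g)^*\BB\ot\BB^{-1}.$$
Restricting to the two factors, we see that a lifting amounts to line bundles $L$ on $\hat A$ and $M$ on $A$ with $\phi_L=\hat ac$ and $\phi_M=\hat db$. The pairs $(g,N)$ can be composed, and for $A=B$ they form the group $\wt\SL_2(A)$ of \cite{P}, section 4.

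An {\it intertwining kernel} for $(g,N)$ is a perfect complex on $A\times B$, invertible under convolution, whose functor $\Phi$ satisfies
\begin{equation}\label{intertw}
\Phi\circ T_z\simeq N_z\ot T_{gz}\circ\Phi .
\end{equation}
Here $z$ is the universal point of $X_A$, and \eqref{intertw} is an isomorphism of kernels. Automorphisms of an invertible kernel are scalars. So this isomorphism is unique once it is normalized at $z=0$, and it is then compatible with the products $T_zT_{z'}$. The kernel determines $(g,N)$. We need two facts.

(A) {\it Two intertwining kernels for $(g,N)$ differ by a shift and a line bundle on $S$.} This is the Schur lemma used in \cite{P}. To see it, we may assume that $(g,N)$ is the identity. On geometric fibres the kernel is a shifted line bundle of degree zero on the graph of a translation (\cite{O}, Proposition 3.3). By flatness and rigidity the same holds over $S$. So up to a shift and a line bundle on $S$ we have $\Phi=T_{z_0}$, and \eqref{intertw} forces $z_0=0$.

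(B) {\it Let $c$ be an isogeny, and let $G_{g,N}$ be the restriction of the Mumford group $G(L)$ to $\ker c$. Then $G_{g,N}$ is a finite Heisenberg group, and formula (4.2) of \cite{P} assigns to each of its Schr\"odinger representations an intertwining kernel. This assignment commutes, up to duality, with tensoring by line bundles on the base.} This is Lemma 3.1 and Theorem 3.2 of \cite{P}, applied to the lagrangian subschemes $\hat B$ and $g(\hat A)$ of $X_B$. Those results require neither normality of $S$ nor symmetry of the line bundles.

\begin{prop}\label{delta}
To each symplectic isomorphism $g$ admitting a lifting one can assign a class $\de(g)\in\Br(S)$, compatibly with base change, such that:
\begin{enumerate}
\item for any lifting $N$, an intertwining kernel for $(g,N)$ exists if and only if $\de(g)=0$;
\item $\de(g'g)=\de(g')+\de(g)$, and $\de$ vanishes on $\varphi$ and on all $u_\pm(\phi_L)$;
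\item if $c$ is an isogeny, then $\de(g)=e(G_{g,N})$ for any lifting $N$.
\end{enumerate}
\end{prop}

\begin{proof}
We follow \cite{P}, Proposition 4.4. Any lifting of the identity is induced by some $T_z$. Liftings of $u_\pm(\phi_L)$ and $\varphi$ are induced by compositions of these functors with twists by line bundles, Fourier transforms and $[-1]^*$. By Lemma \ref{transv} and (B), intertwining kernels for any $(g,N)$ therefore exist fppf locally.

On geometric fibres they are shifted sheaves (\cite{O}, Proposition 3.2), so they are shifted flat sheaves (\cite{Mu}, Proposition 1.7). By (A), those placed in degree zero form a $\G_m$-gerb. Let $\de(g)$ be its class. Convolution shows that the class is additive, and hence that it does not depend on $N$. By (B), with a suitable convention for the sign, it equals $e(G_{g,N})$ when $c$ is an isogeny. In particular it always lies in $\Br(S)$.
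\end{proof}

\section{Heisenberg groups attached to $2$-divisible groups}

Let $\CC$ be the idempotent completion of the category of abelian schemes over $S$ with morphisms $\Hom_S(A,B)\ot\Z_2$. These $\Z_2$-modules are free of finite rank, so the Krull--Schmidt theorem holds in $\CC$. Duality of abelian schemes extends to $\CC$. An object $P$ defines a direct summand of some $A[2^\infty]$. We denote this $2$-divisible group by the same letter and speak of the height of $P$.

Let $\CC_\Q$ be the idempotent completion of $\CC\ot\Q$. It is semisimple, by positivity of the Rosati involution. An {\it isogeny} is a morphism of $\CC$ which is invertible in $\CC_\Q$, and $P\sim P'$ means that $P$ and $P'$ are isogenous. By a {\it form} on $P$ we mean a symmetric isogeny $\la:P\to\hat P$. An object with a form has even height.

For a form $\nu$ divisible by $2$, let $e_\nu$ be the usual perfect alternating pairing on $\ker\nu$. Thus $e_\nu(x,y)$ is the Weil pairing of level $2^j$ of $x$ and $\nu y'$, where $j$ is large and $2^jy'=y$. As for commutator pairings of line bundles (\cite{M}, \S23), we have
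\begin{equation}\label{pair}
e_{2\nu}(x,y)=e_\nu(x,2y),\qquad e_{\hat f\nu f}(x,y)=e_\nu(fx,fy)
\end{equation}
whenever the right hand sides are defined.

Let $\la$ be a form on $P$. Define a group law on $\G_m\times\ker4\la$ by
$$(s,x)(t,y)=(st\,e_{4\la}(x,y),\,x+y).$$
By \eqref{pair}, $1\times P[2]$ is a central subgroup. We put
$$H(P,\la)=(\G_m\times\ker4\la)/(1\times P[2]).$$
The map $(s,x)\mapsto2x$ makes this an extension of $\ker2\la$ by $\G_m$. Its commutator pairing is $e_{2\la}$, so it is a finite Heisenberg group. Set
$$w(P,\la)=e(H(P,\la))\in\Br(S).$$

\begin{lem}\label{wprop}
\begin{enumerate}
\item $w$ is additive for orthogonal sums, and $w(P,-\la)=-w(P,\la)$.
\item If $f:P'\to P$ is an isogeny, then $w(P',\hat f\la f)=w(P,\la)$.
\item $w$ vanishes for the hyperbolic form on $W\oplus\hat W$.
\end{enumerate}
\end{lem}

\begin{proof}
All three assertions follow from (H2), the first one immediately. For the second, put $\la'=\hat f\la f$. On $f^{-1}(\ker4\la)$ the pairing $e_{4\la'}$ is the pull-back of $e_{4\la}$. Hence $(1\times f^{-1}P[2])/(1\times P'[2])$ is a lifting of $\ker f$ to $H(P',\la')$. Its centralizer is the image of $\G_m\times f^{-1}(\ker4\la)$, so the reduced group is $H(P,\la)$. For the third, the image of $1\times W[4]$ is a lifting of the lagrangian subgroup $W[2]$.
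\end{proof}

\begin{lem}\label{compare}
Let $C$ be an abelian scheme, $C=P\oplus Q$ a decomposition in $\CC$, and $\la$ a form on $Q$. If $l$ is large enough, then for every symmetric $\mu:C\to\hat C$ with $\mu\equiv\diag(0,\la)\bmod2^l$, the restriction of $G(L_\mu)$ to $\ker2\la\subset Q$ is isomorphic to $H(Q,\la)^{\pm1}$. The sign depends only on conventions.
\end{lem}

\begin{proof}
Put $L=L_\mu$, $K=\ker4\la$ and $\DD_{x,y}=\PP_{2\mu x,2y}$. Then $\DD$ is the symmetric biextension of $C\times C$ corresponding to $4\mu$. For large $l$, the morphism $4\mu$ kills $K$ and induces the pairing $e_{4\la}$ on it. So $\DD$ has a unique trivialization $\tau_1$ over $K\times C$ normalized along $K\times0$. It is bimultiplicative. If $\tau_2$ is the transposed trivialization over $C\times K$, then $\tau_1/\tau_2=e_{4\la}^{\pm1}$ on $K\times K$.

We have $L_{2x}=\DD_{x,x}$ and $\La(L)_{2x,2y}=\DD_{x,y}^{\ot2}$. The section $\sigma(x)=\tau_1(x,x)$ of $L_{2x}$, for $x\in K$, satisfies
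$$\sigma(x+y)\sigma(x)^{-1}\sigma(y)^{-1}=\tau_1(x,y)\tau_2(x,y).$$
On the other hand, $G(L)$ is, up to inversion, the $\G_m$-torsor of $L$ over $\ker2\mu$. Its multiplication is given by the normalized trivialization of $\La(L)$ over $\ker2\mu\times C$. By uniqueness, this trivialization pulls back to $\tau_1^2$. So the cocycle of $\sigma$ is $e_{4\la}^{\pm1}$.

For $x\in Q[2]$, uniqueness shows that $\tau_1(x,y)$ is the canonical trivialization of $\PP_{0,2y}$, so $\sigma(x)=1$. Hence $(s,x)\mapsto s\,\sigma(x)$ induces the required isomorphism.
\end{proof}

\begin{lem}\label{heighttwo}
If $P$ has height $2$ and admits a form, then it admits a form $\la'$ with $w(P,\la')=0$.
\end{lem}

\begin{proof}
Choose a form $\la$ not divisible by $2$. We claim that it is an isomorphism. Make a base change to an artinian local ring with algebraically closed residue field. By the Serre--Tate theorem, $P$ becomes the $2$-divisible group of an elliptic curve, and $\la$ becomes a $\Z_2$-multiple of the principal polarization. Indeed, on the closed fibre this is a statement about alternating forms on a Tate or Dieudonn\'e module of rank $2$, and homomorphisms are determined by their closed fibres.

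The degree of $\la$ is constant on $S$. So if $\la$ is not an isomorphism, it kills $P[2]$ after every such base change, and hence over $S$. Extend $\la$ by zero to the ambient abelian scheme and approximate it modulo $2$ by a homomorphism of abelian schemes. This homomorphism kills the $2$-torsion, so it is divisible by $2$. Then so is $\la$, a contradiction.

Thus $H(P,\la)$ is an extension of $P[2]$, and locally it has a Schr\"odinger representation $V$ of rank $2$. For a local lifting $\tilde x$ of $x\in P[2]$, put
$$q(x)=\tilde x^2/\det(\tilde x|V)\in\G_m.$$
This depends neither on $\tilde x$ nor on $V$. So it defines a morphism $q:P[2]\to\G_m$ over $S$, and $q(x+y)=q(x)q(y)e_{2\la}(x,y)$. By \eqref{pair}, $e_{8\la}(x,y)=e_{2\la}(2x,2y)$ for $x,y\in P[4]$. Hence $x\mapsto(q(2x),x)$ is a homomorphism $P[4]\to H(P,2\la)$ which kills $P[2]$. It gives a lifting of the lagrangian subgroup $P[2]\subset\ker4\la$. By (H2), $w(P,2\la)=0$.
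\end{proof}

\section{Computation of the obstruction}

Let $J$ be the radical of $\CC$. This ideal contains $2$ and is stable under duality, and a morphism which is invertible modulo $J$ is invertible. As in any Krull--Schmidt category, the entry $c$ of a symplectic isomorphism $g:X_A\to X_B$ can be written as
\begin{equation}\label{decomp}
c=\diag(1,c_1):\ \hat A=P\oplus Q\longrightarrow P\oplus Q'=B,\qquad c_1\in J.
\end{equation}
The objects $P$ and $Q$ lift the image and the kernel of $c$ in the semisimple category $\CC/J$. So up to isomorphism they depend only on $c\bmod2$. We denote them by $P_g$ and $Q_g$.

In the next lemma, $\NN(C)$ denotes either the group of all symmetric homomorphisms $C\to\hat C$, or its subgroup formed by the $\phi_L$. In both cases $\NN_2(C)=\NN(C)\ot\Z_2$ contains all $\beta+\hat\beta$. By continuity, these groups are stable under pull-back by morphisms of $\CC$.

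\begin{lem}\label{normal}
Assume that $\hat ac\in\NN(\hat A)$. There are decompositions $\hat A=P\oplus Q$ and $B=P\oplus\hat Q$, with $P\simeq P_g$ and $Q\simeq Q_g$, and elements $s\in\NN_2(B)$, $t\in\NN_2(\hat B)$, such that the first column of $u_-(t)u_+(s)g$ has entries
$$\diag(0,1):P\oplus Q\to\hat P\oplus Q,\qquad\diag(1,0):P\oplus Q\to P\oplus\hat Q.$$
If $c$ is an isogeny, then $Q$ admits a form.
\end{lem}

\begin{proof}
Start from \eqref{decomp}, and write $a=(a_{ij})_{i,j=0,1}:P\oplus Q\to\hat P\oplus\hat Q'$. The morphism
$$\hat ca=\mat{a_{00}}{a_{01}}{\hat c_1a_{10}}{\hat c_1a_{11}}$$
is symmetric, so $a_{01}=\hat a_{10}c_1$. Put
$$s=-\mat{a_{00}}{\hat a_{10}}{a_{10}}0 .$$
Its diagonal part is a pull-back of $-\hat ca$, and the remaining part has the shape $\beta+\hat\beta$. So $s\in\NN_2(B)$. We have $a+sc=\diag(0,a_{11})$.

Apply the relations \eqref{rel} to $u_+(s)g$ and take their lower right blocks. Since $c_1\in J$, they show that $a_{11}$ has a left and a right inverse modulo $J$. So $a_{11}$ is an isomorphism, and we use it to identify $\hat Q'$ with $Q$. Then $c_1:Q\to\hat Q$ is the restriction of $\hat ac$ to $Q$. Hence $t=-\diag(0,c_1)$ belongs to $\NN_2(\hat B)$, and it has the required property. If $c$ is an isogeny, then $c_1$ is a form on $Q$.
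\end{proof}

\begin{lem}\label{forms}
If $P\oplus Q$ and $Q$ admit forms, then so does $P$. For every symplectic isomorphism $g$, both $P_g$ and $Q_g$ admit forms.
\end{lem}

\begin{proof}
Let $\nu$ and $\la$ be forms on $P\oplus Q$ and $Q$. For all but finitely many integers $j$, both $\nu+\diag(0,j\la)$ and its restriction to $Q$ are isogenies. The orthogonal complement of $Q$ in $\CC_\Q$ is then isomorphic to $P$, and it gives a form on $P$.

By Lemma \ref{transv} we can make $c$ an isogeny without changing it modulo $2$. So $Q_g$ admits a form by Lemma \ref{normal}. Since $\hat A$ has a polarization, $P_g$ admits one as well.
\end{proof}

\begin{thm}\label{formula}
Let $g:X_A\to X_B$ be a symplectic isomorphism admitting a lifting. Then $2\de(g)=0$, and for any forms $\la$ on $P_g$ and $\la'$ on $Q_g$ one has
$$\de(g)=w(P_g,\la)=w(Q_g,\la').$$
\end{thm}

\begin{proof}
Apply Lemma \ref{normal} with $\NN=\{\phi_L\}$. The element $t^*=t+\diag(0,2\la')$ lies in $\NN_2(\hat B)$. The first column of $u_-(t^*)u_+(s)g$ has entries
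$$a^*=\diag(0,1),\qquad c^*=\diag(1,2\la').$$
Replace $s$ and $t^*$ by elements of $\NN(B)$ and $\NN(\hat B)$ congruent to them modulo $2^{l+1}$, with $l$ large. We obtain a symplectic isomorphism $g'$ admitting a lifting, with $\de(g')=\de(g)$. Its first column $(a',c')$ is congruent to $(a^*,c^*)$ modulo $2^{l+1}$.

Since $c^*$ is an isogeny and $l$ is large, $c'$ is the composition of $c^*$ with an automorphism of $B$ in $\CC$. So $c'$ is an isogeny of abelian schemes, and the $2$-primary part of its kernel is $\ker2\la'\subset Q$. Moreover $\hat a'c'=2\mu$, where $\mu$ is symmetric and $\mu\equiv\diag(0,\la')\bmod2^l$.

We may therefore use a lifting of $g'$ with $L=L_\mu$. The corresponding Heisenberg group is symmetric, and it is the product of its odd part and its $2$-primary part. The odd part has trivial class by (H3). The $2$-primary part is $H(Q,\la')^{\pm1}$ by Lemma \ref{compare}. Thus $\de(g)=\pm w(Q_g,\la')$, with a sign independent of $\la'$. Applying this also to $-\la'$, we get $2\de(g)=0$, and the sign disappears.

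Finally, the lower left entry of $\varphi g'$ is $a'\equiv\diag(0,1)\bmod2$. Hence $Q_{\varphi g'}\simeq P_g$, and by the case just proved $\de(g)=\de(\varphi g')=w(P_g,\la)$.
\end{proof}

In particular $\de(g\times g')=\de(g)+\de(g')$, since $P_{g\times g'}=P_g\oplus P_{g'}$.

\begin{cor}\label{three}
If $A$ has relative dimension at most $3$, then $\de(g)=0$.
\end{cor}

\begin{proof}
The heights of $P_g$ and $Q_g$ are even and add up to at most $6$. So one of these objects is zero or has height $2$. Apply Lemma \ref{heighttwo}.
\end{proof}

\section{The Weil representation}

\begin{thm}\label{arith}
Let $S$ be the spectrum of a local or a global field $k$, of any characteristic. Then $\de(g)=0$ for every symplectic isomorphism $g$ admitting a lifting.
\end{thm}

\begin{proof}
The Brauer group of a global field embeds into the sum of those of its completions, so we may assume that $k$ is local. By Lemma \ref{transv} we may assume that $c$ is an isogeny. Since $2\de(g)=0$, we may replace $k$ by any finite extension of odd degree.

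Let $K$ be the $2$-primary part of $\ker c$. Over the fixed field of a Sylow $2$-subgroup of the absolute Galois group, every non-zero finite commutative group scheme of $2$-power order has a subgroup of order $2$. A central extension of a group scheme of prime order by $\G_m$ is commutative (\cite{M}, \S23, Lemma 1). Hence over that field a maximal subgroup $I\subset K$ isotropic for the commutator pairing satisfies $I=I^\perp$. After an extension of odd degree, $I$ is defined over $k$.

Let $\pi:\hat A\to C=\hat A/I$ be the quotient map. Over $\bar k$ the bundle $L$ descends to $C$. So $\hat ac=\hat\pi\psi\pi$ for a unique symmetric $\psi:C\to\hat C$, which is necessarily defined over $k$.

Now we use Lemma 1 of \cite{PS}: on an abelian variety over a local field, every Galois invariant N\'eron--Severi class is represented by a line bundle defined over that field. Thus $\psi=\phi_{L'}$ for some $L'\in\Pic(C)$, and we can choose a lifting $N$ of $g$ with $L=\pi^*L'$. Then $I$ lifts to $G_{g,N}$, so the $2$-primary part of this group has trivial class by (H2). By (H1), $\de(g)$ has odd order, and hence it vanishes.
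\end{proof}

\begin{prop}\label{bound}
If $A$ has relative dimension $n\ge2$, then $\de$ takes at most $2^{\lfloor n/2\rfloor-1}$ values on $\wt\SL_2(A)$.
\end{prop}

\begin{proof}
Call an object $R\in\CC$ {\it small} if $R\sim\hat R$ and one of the following holds: $R$ has height $2$ and admits a form, or $R$ is simple in $\CC_\Q$ and admits no form. Call an object {\it negligible} if it is isogenous to the sum of some $W\oplus\hat W$, with $W\in\CC$, and of small objects.

{\it Step 1. If $P_h$ is negligible, then $\de(h)=0$.} Let $Y$ be the sum of those small summands which admit no form. By Lemma \ref{forms}, $Y$ admits a form. Any simple subobject of $Y$ in $\CC_\Q$ is isotropic for it, and so splits off together with its dual. By induction, every isogeny class occurs in $Y$ an even number of times. So $Y$ can be absorbed into $W\oplus\hat W$. Lemmas \ref{wprop} and \ref{heighttwo} now give a form on $P_h$ with $w=0$, and Theorem \ref{formula} applies.

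{\it Step 2. There are objects $R_1,\dots,R_k\in\CC$ of height at least $4$, with $R_j\sim\hat R_j$, such that:
\begin{itemize}
\item for every $g\in\SL_2(A)$, the object $P_g$ is isogenous to the sum of a negligible object and some $\bigoplus_jR_j^{m_j(g)}$;
\item $\hat A\sim R_1\oplus\dots\oplus R_k\oplus Z$, where $Z\in\CC$ is negligible if its height is at most $2$.
\end{itemize}}
Note that such a $Z$ satisfies $Z\sim\hat Z$, since $A\sim\hat A$. Note also that $P_g\simeq\hat P_g$. Indeed, for $A=B$ Lemma \ref{normal} gives $P\oplus Q\simeq\hat A\simeq\hat P\oplus Q$, and we can cancel $Q$.

Suppose first that $2$ is invertible on $S$. Write $1\in\End(\hat A)\ot\Q_2$ as a sum of primitive orthogonal idempotents $p_i$. The lattice $\bigoplus p_iT_2\hat A$ defines an abelian scheme isogenous to $\hat A$, on which the $p_i$ are integral. So every simple constituent of $\hat A$ in $\CC_\Q$ comes from $\CC$. Take for the $R_j$ the distinct constituents which admit a form and have height at least $4$. The other self-dual constituents are small. Those which are not self-dual occur in $P_g$ and in $Z$ in dual pairs. This gives both properties.

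Suppose next that $S$ has a point of characteristic $2$. There the height of a $2$-divisible group is the sum of its dimension and the dimension of its dual. So self-dual objects of $\CC_\Q$ have even height. Consequently every $R\in\CC$ of height $2$ with $R\sim\hat R$ is small: if it is not simple, its two constituents are dual to each other, and it admits a form. Take for the $R_j$ the distinct indecomposable summands of $\hat A$ in $\CC$ which are isomorphic to their duals and have height at least $4$. Since $P_g\simeq\hat P_g$, the other indecomposable summands of $P_g$ are small or occur in dual pairs. Again both properties follow.

{\it Step 3.} We have $4k\le2n$. If $m_j(g)\equiv m_j(g')\bmod2$ for all $j$, then $P_{g\times g'}$ is negligible, so $\de(g)=\de(g')$. Thus $\de$ takes at most $2^k$ values, which is enough unless $k=\lfloor n/2\rfloor$. In that case $Z$ has height at most $2$. If all the numbers $m_j(g)+m_j(g')$ are odd, then $P_{g\times g'\times\varphi}=P_g\oplus P_{g'}\oplus\hat A$ is negligible, so again $\de(g)=\de(g')$. Hence there are at most $2^{k-1}$ values.
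\end{proof}

Let $\WW(A)\subset\wt\SL_2(A)$ be the set of pairs $(g,N)$ such that $w(P_g,\la)=0$. By Theorem \ref{formula} this condition does not depend on the form $\la$. If $c$ is divisible by $2$ then $P_g=0$, so $\WW(A)$ contains $\widehat\Ga_0(A)$.

\begin{thm}\label{main}
Let $A$ be a polarizable abelian scheme of relative dimension $n\ge1$ over a connected noetherian scheme $S$.
\begin{enumerate}
\item $\WW(A)$ is a normal subgroup, consisting exactly of the elements which have an intertwining kernel. These kernels form a central extension of $\WW(A)$ by $\Z\times\Pic(S)$, which acts faithfully on $D^b(A)$.
\item $\wt\SL_2(A)/\WW(A)\simeq(\Z/2\Z)^m$ with $m\le\max(0,\lfloor n/2\rfloor-1)$.
\item $\WW(A)=\wt\SL_2(A)$ if $n\le3$, and also if $S$ is regular and its function field is a local or a global field.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{formula}, $\WW(A)$ is the kernel of $\de$. So Proposition \ref{delta} and (A) give (1), except for faithfulness.

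Suppose that the functor $\Phi$ of an intertwining kernel is isomorphic to the identity, and let $s\in S$ be a closed point. Then $\Phi_s$ is isomorphic to the identity on coherent sheaves on $A_s$. An autoequivalence which is the identity on an ample sequence is the identity, and equivalences determine their kernels \cite{O1}. So $g_s=1$, and $g=1$ by rigidity. By (A), $\Phi=M[j]\ot T_z$ with $M\in\Pic(S)$. Applying $\Phi$ to $\OO_A$ and to the structure sheaf of the zero section, we find that $j$, $M$ and $z$ are trivial.

Part (2) follows from Theorem \ref{formula}, Corollary \ref{three} and Proposition \ref{bound}. Part (3) follows from Corollary \ref{three} and Theorem \ref{arith}, because the Brauer group of a connected regular scheme embeds into that of its function field.
\end{proof}

\section{Hilbert modular families}

Fix $r\ge2$, and let $F_0$ be a totally real field of degree $r$ in which $2$ splits completely. Such fields exist by weak approximation; for $r=2$ one can take $\Q(\sqrt{17})$. Put $F=F_0(\sqrt5)$, $n=2r$ and $\eps=(1+\sqrt5)/2$. Let $\OO$ be the ring of integers of $F$. Then $2\OO=\pg_1\cdots\pg_r$, and each completion $\OO_i$ is the unramified ring $\Z_2[\eps]$.

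The group $\Ga=\SL_2(\OO)$ acts on the product $\mathbb H^n$ of upper half planes. It also acts on the standard family of abelian varieties over $\mathbb H^n$ with real multiplication by $\OO$ and first homology $\OO^2$. The pairing $\pm\Tr_{F/\Q}\det(x,y)$ defines a polarization $\la$ of odd degree on this family.

To pass to a scheme, take a complex representation of $\Ga/\Ga(3)$ whose free locus $U$ has complement of codimension at least $2$, and put
$$S=\Ga\backslash(\mathbb H^n\times U).$$
This is a smooth quasi-projective complex variety, and the family descends to a polarized abelian scheme $A/S$. Since $\mathbb H^n\times U$ is $2$-connected, $\pi_1(S)=\Ga$, and $H^2(S,-)=H^2(\Ga,-)$ for constant coefficients.

We need one fact about $\Ga$. Since $n\ge3$, the space $H^2(\Ga,\R)$ is spanned by the classes of the forms $dx_j\wedge dy_j/y_j^2$ (\cite{Ha}; \cite{F}, Ch. III, \S6). Up to scalars these are the Euler classes of the $n$ embeddings $\Ga\to\SL_2(\R)$. Hence $H^2(\Ga,\R)$ pulls back to zero on the preimage $\wt\Ga$ of $\Ga$ in the universal covering of $\SL_2(\R)^n$.

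The idempotents of $\OO\ot\Z_2$ give an orthogonal decomposition $A=P_1\oplus\dots\oplus P_r$ in $\CC$. For $I\subset\{1,\dots,r\}$ put $P_I=\bigoplus_{i\in I}P_i$ and $w_I=w(P_I,\la|_{P_I})$.

\begin{prop}\label{nonzero}
If $I$ is neither empty nor equal to $\{1,\dots,r\}$, then $w_I\neq0$. The same holds over the function field of $S$.
\end{prop}

\begin{proof}
As $S$ is regular, the second assertion follows from the first.

{\it Step 1. The monodromy.} Put $\OO_I=\prod_{i\in I}\OO_i$ and $\psi(a)=\sqrt{-1}^{\,\Tr a}$, where $\Tr$ is the trace from $\OO_I$ to $\Z_2$. Changing the sign of $\la$ if necessary, we may describe the fibre $H$ of $H(P_I,\la)$ as follows. It consists of triples $(s,p,q)\in\C^*\times(\OO_I/4)^2$ with the product
$$(s,p,q)(s',p',q')=(ss'\psi(pq'-qp'),\,p+p',\,q+q'),$$
taken modulo the triples $(1,2p,2q)$. The group $\Ga$ acts through the column $(p,q)$.

Put $X(p)=(1,p,0)$ and $Y(q)=(1,0,q)$. The Schr\"odinger representation $V$ of $H$ has an orthonormal basis $\xi_z$, $z\in\OO_I/2$, with
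$$X(p)\xi_z=\psi(2pz)\xi_z,\qquad Y(q)\xi_z=\xi_{z+q}.$$
The vectors invariant under all $X(p)$ are the multiples of $\xi_0$. Those invariant under all $Y(q)$ are the multiples of $\eta=\sum_z\xi_z$.

The action of $\Ga$ on $H$ defines a projective unitary representation $\rho$ on $V$. Write $x(a)$ and $y(a)$ for the upper and lower unipotent matrices with entry $a$, and $h(v)=\diag(v,v^{-1})$. The element $x(a)$ fixes $X(p)$ and sends $Y(q)$ to $\psi(aq^2)Y(q)X(aq)$. So $\rho(x(a))$ is represented by
$$T(a):\xi_z\mapsto\psi(az^2)\xi_z .$$
Since $y(a)$ fixes $Y(q)$, there is a unique unitary representative $T'(a)$ of $\rho(y(a))$ fixing $\eta$. Finally, $\rho(h(v))$ preserves both lines $\C\xi_0$ and $\C\eta$.

{\it Step 2. A linearization.} Suppose that $w_I=0$. Then the flat projective bundle on $S$ attached to $\rho$ is the projectivization of a vector bundle. Let $o\in H^2(\Ga,\R/\Z)$ be the obstruction to linearizing $\rho$. Its image in $H^3(S,\Z)$ is the topological obstruction to the existence of such a vector bundle, so it vanishes. Hence $o$ comes from $H^2(\Ga,\R)$, and it becomes zero on $\wt\Ga$. Thus $\rho$ lifts to a unitary representation $\tilde\rho$ of $\wt\Ga$.

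Let $\tilde x$ and $\tilde y$ be the continuous homomorphisms from $F\ot\R$ to the universal covering which lift $x$ and $y$. Then $\tilde\rho(\tilde x(a))\xi_0=\chi(a)\xi_0$ for a character $\chi$ of $\OO$. Conjugating by a lifting of $h(\eps)$, we get $\chi(\eps^2a)=\chi(a)$. Since $\eps^2-1=\eps$ is a unit, $\chi$ is trivial. The same argument applies to $\tilde y$ and $\eta$. So
$$\tilde\rho(\tilde x(a))=T(a),\qquad\tilde\rho(\tilde y(a))=T'(a).$$

{\it Step 3. A relation between Gauss sums.} Put
$$\gamma(a)=\langle T(a)\eta,\eta\rangle=\sum_{z\in\OO_I/2}\psi(az^2).$$
Fix $v\in\OO^*$. For totally positive $u\in F\ot\R$, put $b=(v-1)/u$ and
$$\tilde h(u)=\tilde y(-b/v)\,\tilde x(u)\,\tilde y(b)\,\tilde x(-u/v).$$
Multiplying the matrices, we see that $\tilde h(u)$ lies over $h(v)$. It depends continuously on $u$, so it is a constant element $\tilde h\in\wt\Ga$. Let $\kappa$ be the eigenvalue of $\tilde\rho(\tilde h)$ on $\eta$.

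If $u\in\OO$ is totally positive and divides $v-1$, then
$$\tilde\rho(\tilde h)T(u/v)=T'(-b/v)T(u)T'(b).$$
Apply both sides to $\eta$ and take the scalar product with $\eta$. By unitarity we get $\kappa\,\gamma(u/v)=\gamma(u)$. Comparing this with the case $u=1$, we obtain
\begin{equation}\label{gauss}
\gamma(u)\gamma(v^{-1})=\gamma(1)\gamma(uv^{-1}).
\end{equation}

{\it Step 4. The contradiction.} The sum $\gamma$ is the product of the analogous sums $\gamma_i$ over $\OO_i/2$, for $i\in I$. The value $\gamma_i(a)$ depends only on $a\bmod4$, and does not change when $a$ is multiplied by the square of a unit. We take $0,1,\eps,\eps^2$ as representatives of $\OO_i/2$. The traces of $1,\eps,\dots,\eps^5$ are $2,1,3,4,7,11$. This gives
$$\gamma_i(\pm1)=\mp2\sqrt{-1},\qquad\gamma_i(\pm\eps)=2.$$

Choose $i_1\in I$ and $i_2\notin I$. By Dirichlet's theorem for ray classes, there is a totally positive prime element $u\in\OO$ such that
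$$u\equiv-1\bmod4\OO_{i_1},\qquad u\equiv\eps\bmod4\OO_{i_2},$$
and $u\equiv1\bmod4\OO_i$ for the other $i$. The local norm of $-1$ is $1$ and that of $\eps$ is $-1$. So the order of the field $\OO/u$ is congruent to $3$ modulo $4$. Write it as $2m+1$, with $m$ odd. Then $\eps^m\equiv\pm1\bmod u$, so $u$ divides $v-1$ for one of the two units $v=\pm\eps^{-m}$.

Consider \eqref{gauss} for this pair $u,v$. For $i\ne i_1$ in $I$, the local factors of the two sides are equal and non-zero. At $i_1$ they are $2\gamma_{i_1}(-1)$ and $2\gamma_{i_1}(1)$, which are non-zero and opposite. This is a contradiction.
\end{proof}

\begin{thm}\label{sharp}
For every $n\ge4$ there is an abelian scheme $A$ of relative dimension $n$ over a smooth complex variety such that $\WW(A)$ has index exactly $2^{\lfloor n/2\rfloor-1}$ in $\wt\SL_2(A)$. All cosets are represented by elements defined by symmetric line bundles. The same holds for the generic fibre of $A$.
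\end{thm}

\begin{proof}
First let $n=2r$, and take the family above. Let $\mathfrak d$ be the different of $F$, which is prime to $2$. Identify $\hat A$ with $A$ up to isogeny by means of $\la$, so that $\hat A$ corresponds to the lattice $\mathfrak d^{-1}\OO^2$. A matrix in $\SL_2(F)$ with $a,d\in\OO$, $b\in\mathfrak d^{-1}$ and $c\in\mathfrak d$ then defines an element of $\SL_2(A)$.

By strong approximation, for each $I$ there is such a matrix $g_I$ congruent to $\varphi$ modulo $\pg_i$ for $i\in I$, and to $1$ modulo $\pg_i$ for $i\notin I$. For this matrix $\hat ac$ and $\hat db$ are divisible by $2$. So $g_I$ has a lifting given by symmetric line bundles of the form $L_\beta$. Also $P_{g_I}\simeq P_I$, so $\de(g_I)=w_I$, and this class is killed by $2$.

Thus $w_I-w_{I'}$ is the class attached to the symmetric difference of $I$ and $I'$. By Proposition \ref{nonzero}, it can vanish only if $I$ and $I'$ are equal or complementary. So $\de$ takes at least $2^{r-1}$ values on the $g_I$, even over the function field. Proposition \ref{bound} gives equality. For $n=2r+1$, multiply $A$ by a constant elliptic curve and use the elements $g_I\times1$.
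\end{proof}

\begin{rem}
There is no conflict with the vanishing result for real multiplication in \cite{P}, Proposition 7.4. There all the matrices considered are assumed to have liftings given by symmetric line bundles. Here we only use the matrices with $ac$ and $bd$ even.
\end{rem}

\section{Derived equivalences over a field}

A symplectic isomorphism need not admit a lifting. The next lemma shows that this is no obstacle to the existence of an equivalence.

\begin{lem}\label{lift}
For every symplectic isomorphism $g:X_A\to X_B$ there is a symplectic isomorphism $g':X_A\to X_B$ admitting a lifting, with $P_{g'}\simeq P_g$.
\end{lem}

\begin{proof}
Apply Lemma \ref{normal} with $\NN$ the group of all symmetric homomorphisms, and approximate $s$ and $t$ modulo $2$. This does not change $P_g$, and it reduces us to the case $\hat ac=2\mu$. Now put $g'=g\,u_+(s)$ with $s=-\hat db$. The first column is unchanged, and $\hat ac=\phi_{L_\mu}$. For the second column, \eqref{rel} gives
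$$(\hat d+s\hat c)(b+as)=\hat db+s+\hat bcs+s\hat cb+2s\mu s=\phi_{L_\beta},$$
where $\beta=\hat bcs+s\mu s$. So $g'$ admits a lifting.
\end{proof}

In particular, for any symplectic isomorphism $g$ the class $w(g)=w(P_g,\la)$ is independent of $\la$ and is killed by $2$. Below, derived equivalences are exact and linear over the ground field.

\begin{thm}\label{torelli}
Let $A$ and $B$ be abelian varieties over a field $k$. They are derived equivalent if and only if there is a symplectic isomorphism $g:X_A\to X_B$ over $k$ with $w(g)=0$ in $\Br(k)$.

If a symplectic isomorphism $X_A\to X_B$ exists over $k$, then $A\times A$ and $B\times B$ are derived equivalent. So are $A$ and $B$ themselves in each of the following cases: $k$ is a local or a global field; $\dim A\le3$; $\Br(k)$ has no $2$-torsion.
\end{thm}

\begin{proof}
By Orlov's theorems (\cite{O}, Theorems 1.4, 2.10 and Proposition 2.18), an equivalence is given by a kernel satisfying \eqref{intertw}, for some symplectic isomorphism $g$ and some line bundle $N$ on $X_A$. Comparing the two ways of moving $\Phi$ past $T_zT_{z'}$, we see that $N$ is a lifting of $g$. So $w(g)=\de(g)=0$.

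Conversely, given $g$, choose $g'$ as in Lemma \ref{lift}. Then $\de(g')=w(g)$ and $\de(g'\times g')=2w(g)=0$. The remaining assertions follow from Proposition \ref{delta}, Corollary \ref{three} and Theorem \ref{arith}.
\end{proof}

\begin{thm}\label{counter}
For every $n\ge4$ there are $n$-dimensional abelian varieties $A$ and $B$ over a finitely generated extension $k$ of $\C$ such that $X_A$ and $X_B$ are symplectically isomorphic over $k$, but $A$ and $B$ are not derived equivalent.
\end{thm}

\begin{proof}
Let $A_0$ be the generic fibre of the family of section 5 with $r=2$. Choose an extension $k$ of $\C(S)$ of odd degree over which the Galois group acts on $A_0[2]$ through a $2$-group. The class $w_{\{1\}}$ has order $2$, so it remains non-zero over $k$. We have $\End(A_{0,k})\ot\Q=F$, since $F$ is the commutant of any subgroup of finite index in $\Ga$.

For $i=1,2$ the Tate module $\OO_i^2$ of $P_i$ is a self-dual lattice. The Galois group fixes a non-zero element of $\frac12\OO_i^2/\OO_i^2$. So there is a Galois stable $\Z_2$-lattice $M_i$ containing $\OO_i^2$ with index $2$. Its dual lattice $M_i^\vee$ has index $4$ in $M_i$.

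Let $A$ and $B$ be the abelian varieties isogenous to $A_0$ with
$$T_2A=M_1\oplus M_2,\qquad T_2B=M_1^\vee\oplus M_2,$$
and with the same Tate modules as $A_0$ at odd primes. Then $T_2\hat A=M_1^\vee\oplus M_2^\vee$ and $T_2\hat B=M_1\oplus M_2^\vee$. The element $(\varphi,1)$ of $\SL_2(F_{\pg_1})\times\SL_2(F_{\pg_2})$ carries $T_2X_A$ onto $T_2X_B$. By strong approximation, some element of $\SL_2(F)$ does the same and preserves the Tate modules at all odd primes. It defines a symplectic isomorphism $X_A\to X_B$.

We regard $M_i$ and $M_i^\vee$ as objects of $\CC$. They are indecomposable, since their endomorphism rings are orders in the field $F_{\pg_i}$. There are no non-zero morphisms between objects with different indices $i$. Moreover $M_i\not\simeq M_i^\vee$: multiplication by an element of $F_{\pg_i}^*$ changes the volume of a lattice by a power of $16$, while $[M_i:M_i^\vee]=4$.

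Now let $g:X_A\to X_B$ be any symplectic isomorphism. By Lemma \ref{normal},
$$M_1^\vee\oplus M_2^\vee\simeq P_g\oplus Q_g,\qquad M_1^\vee\oplus M_2\simeq P_g\oplus\hat Q_g.$$
The Krull--Schmidt theorem forces $P_g\simeq M_1^\vee$. This object is isogenous to $P_1$, so $w(g)=w_{\{1\}}\ne0$ by Lemma \ref{wprop}. By Theorem \ref{torelli}, $A$ and $B$ are not derived equivalent.

For $n>4$, multiply $A$ and $B$ by $E^{n-4}$, where $E$ is a complex elliptic curve with $\End(E)=\Z$. The same argument gives $P_g\simeq M_1^\vee\oplus E^j$ for some $j$. The summand $E^j$ is defined over $\C$, so it contributes zero to $w(g)$. Hence $w(g)\neq0$ for every $g$.
\end{proof}

\end{document}
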